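\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calt}{\mathcal{T}}

\begin{document}

\title[Virtual specialness by coloring faces]{Virtually special hyperbolic $3$-manifold groups by coloring faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chesebro, DeBlois and Wilton, the fundamental group of a hyperbolic $3$-manifold glued from finitely many right-angled ideal polyhedra virtually embeds in a right-angled Coxeter group with word-quasiconvex image. We give a short proof whose only outside ingredient is the residual finiteness of finitely generated linear groups. Each face is colored by the image of its reflection in a finite group. The colors generate a right-angled Coxeter group that permutes the polyhedra of the universal cover, and injectivity and quasiconvexity are read off from this action.
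\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take finitely many convex ideal polyhedra in $\Hy^3$ with all dihedral angles equal to $\pi/2$, and identify their faces in pairs by isometries. If the result is isometric to a complete hyperbolic $3$-manifold $M$, orientable or not, we say that $M$ \emph{decomposes into right-angled ideal polyhedra}. Hyperbolic augmented link complements are examples, by the appendix of Agol and D.~Thurston to \cite{LAD}.

A finite simplicial graph $\Delta$ with vertex set $S$ determines the \emph{right-angled Coxeter group}
\[
W=\langle\, S \mid s^2=1 \text{ for } s\in S,\ \ st=ts \text{ for $s,t$ joined in $\Delta$}\,\rangle .
\]
A subgroup $H<W$ is \emph{word-quasiconvex} if, in the Cayley graph of $W$ for the standard generating set $S$, the geodesics with both ends in $H$ stay within a uniformly bounded distance of $H$. Our purpose is to give an elementary proof of the following theorem of Chesebro, DeBlois and Wilton.

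\begin{thm}[{\cite[Theorem 1.1]{CDW}}]\label{main}
If a complete finite-volume hyperbolic $3$-manifold $M$ decomposes into right-angled ideal polyhedra, then some finite-index subgroup of $\pi_1M$ embeds in a right-angled Coxeter group, with image word-quasiconvex for the standard generating set.
\end{thm}

The decomposition lifts to a tiling of $\Hy^3$, described in Section \ref{sec:prelim}. The proof then has two steps. In Section \ref{sec:color} we adjoin to $\pi_1M$ the reflections in all faces of the tiling, and use one finite quotient of the resulting linear group to color the faces. In Section \ref{sec:embed} we let each color act on the tiles: it moves a tile across its face of that color, and fixes a tile with no such face. This defines an action of a right-angled Coxeter group, from which the theorem follows in a few lines.

Two companion statements come out of the same construction. They are proved in Section \ref{sec:retract}.

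\begin{cor}\label{extras}
Let $M$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The embedding can be chosen so that its image is a retract of a finite-index subgroup of the Coxeter group.
\item $M$ deformation retracts to a compact, nonpositively curved square complex that has a special finite cover with bipartite one-skeleton.
\end{enumerate}
\end{cor}

In \cite{CDW}, Theorem \ref{main} is combined with Agol's criterion \cite{Agol} to show that $M$ virtually fibers. That paper also proves a separate theorem on relatively quasiconvex subgroups and uses it to show that $\pi_1M$ is LERF. We do not revisit those arguments.

The original proof of Theorem \ref{main} goes through the special cube complexes of Haglund and Wise \cite{HW}. It obtains nonpositive curvature of a spine from Andreev's theorem and relates the hyperplanes of the spine to immersed totally geodesic surfaces. It then extends a separability result of Long \cite{Long} to deal with one-sided surfaces, passes to finite covers using this and a checkering of the polyhedra, and applies the Haglund--Wise embedding theorem. The conclusion is now known for every cusped finite-volume hyperbolic $3$-manifold by much deeper work of Wise \cite{Wise}; see also Groves--Manning \cite{GM}. The proof below uses none of these results. In particular it needs no surface subgroups, no $\mathrm{CAT}(0)$ geometry, and nothing about Coxeter groups beyond their presentation.

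Both of our steps have precedents. Separating the stabilizer of a plane by means of an involution and finite quotients goes back to Long \cite{Long}; for Coxeter groups see Haglund \cite[Remark 14.10]{Hag}. Crossings of walls are controlled in finite quotients by Haglund--Wise \cite{HWCox} for Coxeter groups and by Bergeron--Haglund--Wise \cite{BHW} for arithmetic lattices. The closest argument we know to our first step is that of Genevois \cite[Lemma 4.7]{Gen}, who detects the crossing of two walls of a Coxeter group from the product of their reflections. There the reflections already belong to the group. Here they are adjoined, and their images serve directly as Coxeter generators.

In the second step, reading colors along paths is the map to a Coxeter group used in \cite[\S 4]{HW}, and the action on tiles is a permutation form of the canonical completion of \cite[\S 6]{HW}. Related completions and retractions appear in work of Schupp \cite{Schupp}, Dani--Levcovitz \cite{DL} and Shepherd \cite{Shep}. Such completions are ordinarily used to separate a subgroup once a convex embedding is available. We use the completion to prove that the map is a convex embedding in the first place.

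\section{Preliminaries}\label{sec:prelim}

\subsection{The tiling and its dual}\label{sec:tiling}

Fix $M=\Hy^3/\Gamma$ as in Theorem \ref{main}. The lifts of the polyhedra form a locally finite, face-to-face tiling of $\Hy^3$. We write $\calt$ for the set of tiles. The group $\Gamma\cong\pi_1M$ acts on $\calt$ with finitely many orbits. It acts freely, because the stabilizer of a tile is finite and $\Gamma$ is torsion-free.

Each face lies in two tiles. Since the dihedral angles are right, each edge lies in four tiles and four faces, and opposite faces among these four are coplanar. We call two distinct faces of a tile \emph{adjacent} if they share an edge.

Let $\widetilde X\subset\Hy^3$ be the usual dual complex, chosen $\Gamma$-invariantly. It has a vertex in each tile, an edge crossing each face, and a square crossing each edge of the tiling. It cuts each tile into product neighborhoods of the ideal vertices, and pushing away from these vertices is an equivariant deformation retraction of $\Hy^3$ to $\widetilde X$. Thus $\widetilde X$ is connected and simply connected, and $M$ deformation retracts to the compact square complex $X=\widetilde X/\Gamma$. In particular $\Gamma$ is finitely generated.

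\subsection{Reflections}

For a face $f$, let $\calh_f$ be the plane containing it and $r_f$ the reflection in $\calh_f$. Adjacency of faces can be expressed algebraically, by the following standard fact.

\begin{lemma}\label{commute}
Let $f$ and $g$ be distinct faces of a tile $P$. Then $r_f\neq r_g$, and $r_f$ commutes with $r_g$ if and only if $f$ and $g$ are adjacent.
\end{lemma}

\begin{proof}
By convexity $f=P\cap\calh_f$ and $g=P\cap\calh_g$, so the two planes are distinct. Reflections in distinct planes commute exactly when the planes are perpendicular, and this is the case if $f$ and $g$ are adjacent.

For the converse, let $p\co\Hy^3\to\calh_f$ be orthogonal projection. It maps each plane perpendicular to $\calh_f$ into itself, and likewise each half-space bounded by such a plane. The polygon $f$ is cut out of $\calh_f$ by half-spaces of this kind containing $P$, one for each face adjacent to $f$. Hence $p(P)\subset f$. If $\calh_g$ is perpendicular to $\calh_f$, it follows that $p(g)\subset f\cap\calh_g=f\cap g$. The fibers of $p$ are lines, so $f\cap g$ has dimension at least one and is an edge.
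\end{proof}

The one theorem we quote is due to Mal'cev. It applies to finitely generated groups of isometries of $\Hy^3$, discrete or not, since the hyperboloid model embeds $\mathrm{Isom}(\Hy^3)$ in $\mathrm{GL}_4(\mathbb{R})$.

\begin{thm}[\cite{Malcev}]\label{malcev}
A finitely generated group $G<\mathrm{GL}_m(\mathbb{R})$ is residually finite. That is, for each finite set $E\subset G-\{1\}$ there is a homomorphism from $G$ to a finite group whose kernel is disjoint from $E$.
\end{thm}

\section{Coloring by reflections}\label{sec:color}

In this section we record the local structure of the tiling in a finite graph.

\begin{dfn}
Let $\Delta$ be a finite simplicial graph. A \emph{$\Delta$-coloring} assigns to each face $f$ of the tiling a vertex $c(f)$ of $\Delta$, its \emph{color}, so that:
\begin{enumerate}
\item[(C1)] distinct faces of a tile have distinct colors;
\item[(C2)] two faces of a tile are adjacent if and only if their colors are joined in $\Delta$;
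\item[(C3)] around each edge of the tiling, opposite faces have the same color.
\end{enumerate}
\end{dfn}

\begin{prop}\label{coloring}
For some finite simplicial graph $\Delta$, there is a $\Delta$-coloring invariant under a finite-index subgroup $\Gamma'<\Gamma$.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_n$ represent the $\Gamma$-orbits of tiles, and let $G<\mathrm{Isom}(\Hy^3)$ be generated by $\Gamma$ and the reflections in the faces of the $P_i$. Then $G$ is finitely generated. It contains the reflection in every face of the tiling, since $r_{\gamma f}=\gamma r_f\gamma^{-1}$ for $\gamma\in\Gamma$.

Form a finite set $E\subset G$ as follows. For each $i$ and each pair of distinct faces $f,g$ of $P_i$, include $r_fr_g$. If $f$ and $g$ are not adjacent, include the commutator $[r_f,r_g]$ as well. By Lemma \ref{commute}, $1\notin E$. So Theorem \ref{malcev} gives a homomorphism $q$ from $G$ to a finite group whose kernel misses $E$, and hence misses every conjugate of $E$. Define
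\[
c(f)=q(r_f).
\]
Let $\Delta$ have the values of $c$ as vertices, two distinct values being joined when they commute.

Suppose $f$ and $g$ are distinct faces of any tile. Then $r_fr_g$ is conjugate to an element of $E$, so $c(f)\neq c(g)$. If the faces are adjacent, their reflections commute and so do their colors. If not, $[r_f,r_g]$ is conjugate to an element of $E$, so their colors do not commute. This proves (C1) and (C2). Coplanar faces have the same reflection, which proves (C3). Finally, $c(\gamma f)=q(\gamma)c(f)q(\gamma)^{-1}$, so $c$ is invariant under $\Gamma'=\Gamma\cap\ker q$.
\end{proof}

\begin{remark}
The group $G$ need not be discrete. If it is, then $\Gamma$ is commensurable with the reflection group of $P_1$, and this fails for the manifolds of \cite[Theorem 1.5]{CDW}.
\end{remark}

\section{Embedding in a Coxeter group}\label{sec:embed}

Fix $\Delta$, $c$ and $\Gamma'$ as in Proposition \ref{coloring}, and a base tile $P_0$. From now on we regard the set $S$ of colors as the standard generating set of the right-angled Coxeter group $W$ determined by $\Delta$. We first map the tiles into $W$.

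\begin{lemma}\label{develop}
There is a unique map $\delta\co\calt\to W$ such that $\delta(P_0)=1$ and $\delta(Q)=\delta(P)c(f)$ whenever distinct tiles $P$ and $Q$ share a face $f$. The formula $\rho(\gamma)=\delta(\gamma P_0)$ defines a homomorphism $\rho\co\Gamma'\to W$, and
\[
\delta(\gamma P)=\rho(\gamma)\delta(P)\qquad\text{for all }\gamma\in\Gamma',\ P\in\calt.
\]
\end{lemma}

\begin{proof}
To an edge path in $\widetilde X$ assign the product in $W$ of the colors of the faces it crosses, in order. A backtrack contributes $s^2=1$. By (C3) and (C2), the boundary of a square contributes $stst$ with $s$ and $t$ joined in $\Delta$, and this is also trivial. Since $\widetilde X$ is simply connected, the product depends only on the endpoints of the path. Let $\delta(P)$ be the product along any path from $P_0$ to $P$. Uniqueness holds because $\widetilde X$ is connected.

For $\gamma\in\Gamma'$, the map $P\mapsto\rho(\gamma)^{-1}\delta(\gamma P)$ has the two defining properties of $\delta$, as $\gamma$ preserves colors. It therefore equals $\delta$. Taking $P=\gamma'P_0$ with $\gamma'\in\Gamma'$ gives $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$.
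\end{proof}

Next we map $W$ back to the tiles. For $P\in\calt$ and $s\in S$, set
\[
P\cdot s=\begin{cases}
\text{the other tile containing $f$,} & \text{if $P$ has a face $f$ of color $s$,}\\
P, & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{action}
This rule extends to a right action of $W$ on $\calt$, and $P_0\cdot\delta(P)=P$ for every tile $P$. In particular $\delta$ is injective.
\end{lemma}

\begin{proof}
By (C1) the rule is well defined and $(P\cdot s)\cdot s=P$. Suppose $s$ and $t$ are joined in $\Delta$. We check that the corresponding permutations commute on each orbit $O$ of the group they generate.

If some tile in $O$ has faces of both colors, these faces share an edge by (C2). By (C3), $O$ then consists of the four tiles around that edge, and $s$ and $t$ permute them as the two coordinate reflections permute the quadrants of the plane. So they commute on $O$.

Otherwise no tile in $O$ is moved by both $s$ and $t$. If $s$ moves some $P\in O$, then it also moves $P\cdot s$, so $t$ fixes both tiles and $O=\{P,P\cdot s\}$. Thus $s$ or $t$ acts trivially on $O$, and again they commute.

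All relations of $W$ hold, so we have an action. Applying to $P_0$, one after another, the colors along a path from $P_0$ to $P$ moves it along that path. Hence $P_0\cdot\delta(P)=P$.
\end{proof}

\begin{lemma}\label{convex}
A geodesic in the Cayley graph of $(W,S)$ with both ends in $\delta(\calt)$ has all its vertices in $\delta(\calt)$.
\end{lemma}

\begin{proof}
A geodesic from $\delta(P)$ to $\delta(Q)$ is labeled by a shortest word $s_1\cdots s_k$ representing $w=\delta(P)^{-1}\delta(Q)$. Put $Q_0=P$ and $Q_j=Q_{j-1}\cdot s_j$. By Lemma \ref{action},
\[
Q_k=P\cdot w=P_0\cdot(\delta(P)w)=P_0\cdot\delta(Q)=Q.
\]
For each $j$, either $Q_j=Q_{j-1}$ or $\delta(Q_j)=\delta(Q_{j-1})s_j$. So deleting the letters $s_j$ with $Q_j=Q_{j-1}$ leaves a word representing $\delta(Q_0)^{-1}\delta(Q_k)=w$. Since $k$ is minimal, no letter is deleted. The $j$th vertex of the geodesic is therefore $\delta(P)s_1\cdots s_j=\delta(Q_j)$.
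\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The homomorphism $\rho\co\gamma\mapsto\delta(\gamma P_0)$ is injective, since $\Gamma'$ acts freely on $\calt$ and $\delta$ is injective. As $\Gamma'$ has finite index in $\Gamma$, there is a finite set $\mathcal{R}$ of tiles with $\calt=\Gamma'\mathcal{R}$. Let $\kappa$ be the greatest word length of $\delta(P)$ for $P\in\mathcal{R}$. Every element of $\delta(\calt)$ has the form $\rho(\gamma)\delta(P)$ with $\gamma\in\Gamma'$ and $P\in\mathcal{R}$, and so lies within $\kappa$ of $\rho(\Gamma')$. Since $\rho(\Gamma')\subset\delta(\calt)$, Lemma \ref{convex} shows that every geodesic with ends in $\rho(\Gamma')$ stays within $\kappa+1$ of $\rho(\Gamma')$.
\end{proof}

\section{Virtual retractions and specialness}\label{sec:retract}

It remains to prove Corollary \ref{extras}. We keep the notation of Section \ref{sec:embed}.

\begin{proof}[Proof of Corollary \ref{extras}(1)]
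Since $\Gamma'$ preserves colors, its action on $\calt$ commutes with that of $W$. So $W$ permutes the finitely many $\Gamma'$-orbits of tiles, and the stabilizer $K$ of the orbit $\Gamma'P_0$ has finite index in $W$. For $w\in K$, let $\sigma(w)$ be the unique element of $\Gamma'$ with $P_0\cdot w=\sigma(w)P_0$. For $w,w'\in K$ we have
\[
P_0\cdot ww'=(\sigma(w)P_0)\cdot w'=\sigma(w)\sigma(w')P_0,
\]
so $\sigma$ is a homomorphism. Lemma \ref{action} gives $P_0\cdot\rho(\gamma)=\gamma P_0$. Hence $\rho(\Gamma')<K$ and $\sigma\circ\rho$ is the identity, so $\rho\circ\sigma$ retracts $K$ to $\rho(\Gamma')$.
\end{proof}

For the second assertion we recall some terms from \cite{HW}. A square complex is \emph{nonpositively curved} if its vertex links have no cycles of length less than four. Suppose in addition that no edge is a loop. We identify a \emph{hyperplane} with its set of dual edges, which is a class of the equivalence relation generated by being opposite in a square. Given two distinct edges at a vertex, their hyperplanes \emph{cross} if the edges form the corner of a square there, and \emph{osculate} if they do not. The complex is \emph{special} provided that no hyperplane crosses or osculates itself, no two hyperplanes both cross and osculate, and the edges can be oriented so that opposite sides of each square point the same way.

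\begin{proof}[Proof of Corollary \ref{extras}(2)]
We use the complex $X$ of Section \ref{sec:tiling}. Each vertex link is the adjacency graph of the faces of a tile, which is simplicial by convexity. If faces $f,g,h$ of a tile were pairwise adjacent, the projection $p$ in the proof of Lemma \ref{commute} would send the edge $g\cap h$ into $f\cap g\cap h$. But this intersection is empty, since all vertices of the tile are ideal. So $X$ is nonpositively curved.

Let $\alpha\co W\to(\mathbb{Z}/2)^S$ be the abelianization, and let $Y$ be the finite cover of $X$ corresponding to $\ker(\alpha\circ\rho)<\Gamma'$. The colors descend to the edges of $Y$, and $\alpha\circ\delta$ descends to its vertices. Along an edge of color $s$, exactly the $s$-coordinate of $\alpha\circ\delta$ changes. So the one-skeleton of $Y$ is bipartite. Orient each edge of color $s$ toward the endpoint with $s$-coordinate $1$. Then opposite sides of each square point the same way.

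By (C3), all edges of a hyperplane have the same color. By (C1), no hyperplane contains two edges at one vertex, so none crosses or osculates itself. By (C2), the colors of crossing hyperplanes are joined in $\Delta$, whereas those of osculating hyperplanes are not. Hence $Y$ is special.
\end{proof}

\end{document}
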